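\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\lcol}[1]{\textsc{List} {#1}-\textsc{Coloring}\xspace}
\newcommand{\lj}[1]{{}_{#1}J}

\title{List coloring ordered graphs, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\lcol{$k$} asks for a proper coloring of a graph in which each vertex picks its color from its own subset of $\{1,\ldots,k\}$.
The main algorithmic theorem of Piecyk and Rz\k{a}\.zewski [STACS 2026] solves the case $k=4$ in polynomial time on ordered graphs that exclude a fork preceded by a fixed number of isolated vertices. Bieli\'nski, D\k{e}bski, Piecyk, Rz\k{a}\.zewski, and \.Zuchowski recently extended it to every $k$.

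We prove the theorem, for every $k$, in about a page. The core is an induction that inspects only the first vertex: either this vertex is simplicial in an auxiliary graph, or deleting it with its few neighbors there lowers a bounded potential.
We also give short proofs of the other three theorems in the almost complete dichotomy of Piecyk and Rz\k{a}\.zewski.
\end{abstract}

\section{Introduction}

Many coloring problems remain hard on very simple graphs once each vertex is allowed only some of the colors.
In \lcol{$k$}, where $k$ is a constant, the input is a graph $G$ with a list $L(v)\subseteq\{1,\ldots,k\}$ for each vertex $v$. The task is to decide whether $G$ can be properly colored from these lists.
The problem is \NP-hard for $k\geq 3$, and much work has gone into finding the graphs $H$ for which it is tractable on \emph{$H$-free} graphs, those with no induced copy of $H$.
The answer is known for all $k\geq 5$~\cite{CHS}, whereas for $k=3$ and $H$ a long path the algorithm of~\cite{PPR} needs quasipolynomial time.

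Hajebi, Li, and Spirkl~\cite{HLS} posed the same question for \emph{ordered graphs}. Here the vertices are linearly ordered, and a copy of $H$ has to respect the order.
A central example is the \emph{fork} $J$, which consists of a vertex and two non-adjacent neighbors that come after it.
A $J$-free graph is chordal, so it either contains $K_{k+1}$ or has treewidth less than $k$, and \lcol{$k$} is easy.
Now let $\lj{\ell}$ be a fork preceded by $\ell$ isolated vertices.
Already $\lj{1}$-free graphs include all complete bipartite graphs, with one side placed before the other, so this argument no longer applies.

Nevertheless, \lcol{$k$} is polynomial-time solvable on $\lj{\ell}$-free graphs.
This was shown for $k=3$ in~\cite{HLS}.
The case $k=4$ is the main algorithmic result of Piecyk and Rz\k{a}\.zewski~\cite[Theorem~3.2]{PR}.
Their proof has four phases of branching. It relies on Ramsey's theorem, on the algorithm for three colors, and on the algorithm for lists of size two.
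Bieli\'nski, D\k{e}bski, Piecyk, Rz\k{a}\.zewski, and \.Zuchowski~\cite[Theorem~1.1]{BDPRZ} then found a shorter proof that works for every $k$, and theirs is the simplest earlier proof we know.
Table~\ref{tab:summary} lists these and related results.

\begin{table}[t]
\centering
\begin{tabular}{|l|ccc|c|}
\hline
Forbidden $H$ & $k=3$ & $k=4$ & $k\geq 5$ & Proof here\\ \hline
$\lj{\ell}$ & \textsf{P} \cite{HLS} & \textsf{P} \cite{PR} & \textsf{P} \cite{BDPRZ} & Theorem~\ref{thm:fork}\\
at most one edge & \textsf{P} \cite{HLS} & \textsf{P} \cite{PR} & \textsf{P} \cite{PR} & Theorem~\ref{thm:oneedge}\\
$J_1$: a fork, then an isolated vertex & \textsf{P} \cite{HLS} & \NP-hard \cite{PR} & \NP-hard & Theorem~\ref{thm:j1} ($k\geq4$)\\
$R$: two nested edges & \NP-hard \cite{BDPRZ} & \NP-hard \cite{PR} & \NP-hard & Theorem~\ref{thm:nested} ($k\geq4$)\\
two crossing edges & quasipoly.\ \cite{BDPRZ} & \NP-hard \cite{BDPRZ} & \NP-hard & --\\
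\hline
\end{tabular}
\caption{\lcol{$k$} on $H$-free ordered graphs. Reversing the order of $H$ does not affect the complexity.}
\label{tab:summary}
\end{table}

Our main contribution is a simpler proof of this theorem, again for all $k$ and $\ell$; see Theorem~\ref{thm:fork}.
It occupies Section~\ref{sec:fork} and needs nothing beyond textbook facts on treewidth.

The outline is that of~\cite{BDPRZ}.
One guesses the first $\ell$ vertices of each color, as in the first phase of~\cite{PR}, so that the candidates for each color form a fork-free set.
Only edges inside these $k$ sets matter, and they form a graph of bounded treewidth.
This last statement, our Lemma~\ref{lem:tw}, carries the difficulty. It is due to~\cite[Lemma~3.3]{BDPRZ}, with a better bound, and what is new here is its proof.

The proof in~\cite{BDPRZ} is an induction on the number of sets.
After dealing with the case that few vertices lie in two sets, it collects many such vertices, selects a pair of sets by the pigeonhole principle, and extracts an independent set from their intersection. It then splits the graph into a prefix, a suffix, and a small remainder, and merges the pair on the suffix.
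We need none of these steps.
Instead of searching for two sets to merge, we consider all unions of the sets at once, and count how many isolated vertices can precede a fork in each of them.
The sum of these numbers is a bounded potential, and it then suffices to look at the first vertex of the graph.
The potential drops for a familiar reason: deleting a closed neighborhood strips an isolated vertex from the forbidden graph (compare the treatment of $(P_5+rP_1)$-free graphs in~\cite{CGKP}).

We also reprove the other three theorems behind the classification in~\cite{PR}. None of them is used for Theorem~\ref{thm:fork}.
Theorem~\ref{thm:oneedge}, on patterns with one edge, is the argument of~\cite{PR} in condensed form.
Theorem~\ref{thm:j1}, on $J_1$-free graphs, trims their reduction to five vertices per clause.
For Theorem~\ref{thm:nested}, on nested edges, we replace their permutation, indicator, and clause gadgets by a grid and one kind of path. This last comparison is with~\cite{PR} only, as~\cite{BDPRZ} proves the stronger statement for three colors.
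Together with the hardness results of~\cite{HLS}, the four theorems settle \lcol{$4$} for every $H$ except two crossing edges with any number of isolated vertices. This is the almost complete dichotomy of~\cite{PR}; the exception was resolved in~\cite{BDPRZ}.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$. The closed neighborhood of a vertex $v$ in the graph $G$ is $N[v]$, and $n$ denotes the number of vertices of $G$.

\paragraph{Ordered graphs.}
The order of the vertices is denoted by $\prec$, and induced subgraphs inherit it.
A \emph{forward neighbor} of $v$ is a neighbor $u$ with $v\prec u$.

\paragraph{Special graphs.}
We use the following patterns.
\begin{description}[itemsep=0pt]
\item[$J$] The fork has vertices $x\prec y\prec z$ and edges $xy,xz$. A set $X\subseteq V(G)$ is \emph{fork-free} if $G[X]$ is $J$-free.
\item[$\lj{\ell}$] This is $J$ with $\ell\geq 0$ isolated vertices put in front. Thus $\lj{0}=J$.
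\item[$J_1$] This is $J$ with one isolated vertex put at the end.
\item[$E_\ell$] This is one edge, with $\ell$ isolated vertices before it, $\ell$ between its ends, and $\ell$ after it.
\item[$R$] This graph has vertices $w_1\prec w_2\prec w_3\prec w_4$ and edges $w_1w_4,w_2w_3$.
\end{description}

\paragraph{List coloring and treewidth.}
A \emph{coloring of $(G,L)$} is a proper coloring of $G$ that gives each vertex $v$ a color in $L(v)$.
The treewidth $\tw(F)$ of a graph $F$ does not increase under taking subgraphs. We need three more standard facts.

\begin{proposition}\label{prop:tw}
Let $F$ be a graph.
\begin{enumerate}[(T1),itemsep=0pt]
\item If the closed neighborhood $Z$ of a vertex $v$ in $F$ is a clique of $F$, then $\tw(F)\leq\max(|Z|-1,\tw(F-v))$.
\item For every $Z\subseteq V(F)$ we have $\tw(F)\leq |Z|+\tw(F-Z)$.
\item For fixed $k$ and $w$, \lcol{$k$} is polynomial-time solvable on graphs of treewidth at most $w$~\cite{Bod,JS}.
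\end{enumerate}
\end{proposition}

For (T1), attach the bag $Z$ to a bag that contains the clique $Z\setminus\{v\}$. For (T2), add $Z$ to all bags.

\section{Polynomial-time algorithms}

\subsection[Forks preceded by isolated vertices]{$\lj{\ell}$-free graphs}\label{sec:fork}

This subsection contains the whole proof of the main theorem.

\begin{theorem}\label{thm:fork}
For all fixed $k\geq 1$ and $\ell\geq 0$, \lcol{$k$} is polynomial-time solvable on $\lj{\ell}$-free ordered graphs.
\end{theorem}

We first derive it from the following lemma.

\begin{lemma}\label{lem:tw}
Let $G$ be an $\lj{\ell}$-free ordered graph with no $K_{k+1}$, and let $X_1,\ldots,X_k$ be fork-free sets that cover $V(G)$.
Then the graph $G[X_1]\cup\dots\cup G[X_k]$ has treewidth at most $k^2(2^k\ell+1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fork}]
Let $(G,L)$ be an instance. We reject it if $G$ contains $K_{k+1}$.

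For an independent set $A$ of size $\ell$, let $X(A)$ consist of $A$ and all vertices that come after $A$ and have no neighbor in $A$. For a smaller independent set $A$, let $X(A)=A$.
Each $X(A)$ is fork-free. Indeed, the vertices of $A$ are isolated in $G[X(A)]$, so a fork there would avoid $A$ and form $\lj{\ell}$ with it.
Moreover, each independent set $I$ is contained in some $X(A)$: take for $A$ the first $\min(\ell,|I|)$ vertices of $I$.

We try all tuples $(X_1,\ldots,X_k)$ of sets of the form $X(A)$ that cover $V(G)$. There are at most $(n+1)^{k\ell}$ of them. For each tuple we solve the instance
\[
F=G[X_1]\cup\dots\cup G[X_k],\qquad L'(v)=\{i\in L(v) : v\in X_i\},
\]
which takes polynomial time by Lemma~\ref{lem:tw} and (T3). We accept if one of these instances has a coloring.

A coloring of $(F,L')$ is a coloring of $(G,L)$, because an edge of $G$ with both ends colored $i$ would lie inside $X_i$, and hence in $F$.
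Conversely, a coloring of $(G,L)$ is a coloring of $(F,L')$ for any tuple in which each $X_i$ contains the $i$-th color class.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tw}]
For $X\subseteq V(G)$, let $\rk(X)$ be the least $r\geq 0$ such that $G[X]$ is $\lj{r}$-free.
The rank is at most $\ell$, it does not increase when we pass to a subset, and it is $0$ exactly for fork-free sets.
If $v$ is the first vertex of $X$, then:
\begin{enumerate}[(a),itemsep=0pt]
\item if $\rk(X)=0$, then $X\cap N[v]$ is a clique, since two non-adjacent neighbors of $v$ in $X$ would form a fork with $v$;
\item if $\rk(X)=r>0$, then $\rk(X\setminus N[v])<r$, since a copy of $\lj{r-1}$ in $X\setminus N[v]$ would form $\lj{r}$ with $v$.
\end{enumerate}

For $U\subseteq V(G)$ and $S\subseteq[k]$, write $U_S=U\cap\bigcup_{i\in S}X_i$.
Define a graph on the vertex set $U$, and a potential, by
\[
F_U=\bigcup_{S\,:\,\rk(U_S)=0} G[U_S],\qquad\qquad \Phi(U)=\sum_{S\subseteq[k]}\rk(U_S).
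\]
If $U'\subseteq U$, then no rank is larger for $U'$ than for $U$. So $\Phi(U')\leq\Phi(U)$, and $F_U[U']$ is a subgraph of $F_{U'}$.
We show by induction on $|U|$ that
\begin{equation}\label{eq:main}
\tw(F_U)\leq k^2\,(\Phi(U)+1).
\end{equation}
For $U=V(G)$ this gives the lemma, as then $F_U$ contains every $G[X_i]$ and $\Phi(U)\leq 2^k\ell$.

The case $U=\emptyset$ is trivial, so let $v$ be the first vertex of $U$.
Let $T$ be the union of all sets $S\subseteq[k]$ with $v\in U_S$ and $\rk(U_S)=0$.
As $v$ lies in some $X_i$, the set $\{i\}$ is one of them, so $v\in U_T$.
By the definition of $F_U$, the closed neighborhood of $v$ in $F_U$ is
\[
Z=U_T\cap N[v].
\]
At most $k$ of the sets $S$ suffice to cover $T$. Hence, by (a), $Z$ is a union of at most $k$ cliques, and $|Z|\leq k^2$.

If $\rk(U_T)=0$, then (a) shows that $Z$ is a clique of $G[U_T]$, which is a subgraph of $F_U$.
Now \eqref{eq:main} follows from (T1) and the induction hypothesis for $U\setminus\{v\}$.

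If $\rk(U_T)>0$, then (b) shows that $(U\setminus Z)_T=U_T\setminus N[v]$ has smaller rank than $U_T$. Thus $\Phi(U\setminus Z)\leq\Phi(U)-1$.
By (T2) and the induction hypothesis for $U\setminus Z$, we get $\tw(F_U)\leq k^2+k^2\,\Phi(U)$, which is \eqref{eq:main}.
\end{proof}

\subsection[Patterns with at most one edge]{$H$-free graphs if $|E(H)|\leq 1$}

\begin{theorem}\label{thm:oneedge}
For every fixed $k$ and every fixed ordered graph $H$ with at most one edge, \lcol{$k$} is polynomial-time solvable on $H$-free ordered graphs.
\end{theorem}

\begin{proof}
Choose $\ell\geq1$ so that $E_\ell$ contains $H$. Then the input graph $G$ is $E_\ell$-free.
For an independent set $A$ of size $2\ell$, let $W(A)$ consist of $A$ and all vertices that lie between the $\ell$-th and the $(\ell+1)$-st vertex of $A$ and have no neighbor in $A$. For a smaller independent set $A$, let $W(A)=A$.
Each independent set is contained in some $W(A)$: take for $A$ its first $\ell$ and its last $\ell$ vertices.

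We claim that if $I\subseteq W(A)$ is not independent, then $G[I]$ has an edge with fewer than $\ell$ vertices of $I$ between its ends.
Take an edge $uw$ of $G[I]$ for which the set $B$ of vertices of $I$ between $u$ and $w$ is smallest.
Then $uw$ is the only edge within $B\cup\{u,w\}$.
The vertices of $A$ are isolated in $G[W(A)]$, so $|A|=2\ell$ and $B\cup\{u,w\}$ lies between the two halves of $A$.
If $|B|\geq\ell$, then $A\cup B\cup\{u,w\}$ contains $E_\ell$. This proves the claim.

We try all tuples $(W_1,\ldots,W_k)$ of sets of the form $W(A)$, and color the vertices from first to last.
A vertex $v$ may take color $i$ if $i\in L(v)$, $v\in W_i$, and $v$ is adjacent to none of the last (up to) $\ell$ vertices colored $i$.
By the claim, every completed run yields a coloring of $(G,L)$. Conversely, every coloring is a completed run for some tuple.
The allowed moves depend only on the current position and on the last $\ell$ vertices of each color. So the existence of a completed run is a reachability question among $n^{\Oh(k\ell)}$ states.
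\end{proof}

\section{Hardness results}

\subsection[A fork followed by an isolated vertex]{$J_1$-free graphs}

\begin{theorem}\label{thm:j1}
\lcol{$4$} is \NP-hard on $J_1$-free ordered graphs.
\end{theorem}

\begin{proof}
We reduce from 3-\textsc{Sat} with three literals in each clause.
Let $X$ contain one vertex with list $\{1,2\}$ for each variable, where color $1$ means true and color $2$ means false.
Consider a clause. For $t\in[3]$, let $x_t\in X$ be the variable of its $t$-th literal, and let $a_t\in\{1,2\}$ be the color of $x_t$ that makes this literal false.
We add five new vertices with lists
\[
L(z_1)=\{a_1,3\},\quad L(z_2)=\{a_2,4\},\quad L(y_1)=L(y_2)=\{3,4\},\quad L(d)=\{a_3,3,4\},
\]
the paths $x_1z_1y_1d$ and $x_2z_2y_2d$, and the edge $x_3d$.
Let $Z$, $Y$, and $D$ be the sets of all vertices of types $z$, $y$, and $d$, over all clauses.
We add all edges between $X$ and $Y$; they join disjoint lists and so impose no constraint.
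We order the vertices so that $Z\prec Y\prec D\prec X$.

Fix a coloring of $X$ and a clause.
If all three literals are false, then $y_1$ is forced to take color $4$ and $y_2$ to take color $3$, so no color is left for $d$.
If the first, second, or third literal is true, we can color $(z_1,y_1,z_2,y_2,d)$ with $(a_1,3,4,3,4)$, $(3,4,a_2,4,3)$, or $(3,4,4,3,a_3)$, respectively.
Hence the instance has a coloring exactly when the formula is satisfiable.

Suppose that $w_1\prec w_2\prec w_3\prec w_4$ induce $J_1$.
A vertex of $D\cup X$ has at most one forward neighbor, and the two forward neighbors of a vertex of $Z$ are adjacent. So $w_1\in Y$.
Only one forward neighbor of $w_1$ lies outside $X$, so $w_3\in X$ and therefore $w_4\in X$. But then $w_1w_4$ is an edge, a contradiction.
\end{proof}

\subsection[Two nested edges]{$R$-free graphs}

The next proof uses the standard fact that a grid ordered by diagonals has no nested edges~\cite{HR}; we verify the version we need.
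The hardness of list coloring on subgraphs of grids is also known~\cite{DW}, but we do not rely on it.
The point is that one vertex with four colors stores two bits, so a variable and a clause can cross in it.

\begin{theorem}\label{thm:nested}
\lcol{$4$} is \NP-hard on $R$-free ordered graphs.
\end{theorem}

\begin{proof}
Take a CNF formula with variables $v_1,\ldots,v_h$ and clauses $C_1,\ldots,C_m$. We identify the four colors with pairs of bits.
For $0\leq i\leq h$ and $j\in[m]$, create a \emph{cell} $u_{i,j}$ in \emph{row} $i$, and write its color as $(t_{i,j},s_{i,j})$.
Consider the following conditions:
\begin{enumerate}[(G1),itemsep=0pt]
\item $t_{i,j}=t_{i,j+1}$, for $i\in[h]$ and $j\in[m-1]$;
\item $s_{i,j}=1$ if and only if $s_{i-1,j}=1$ or setting $v_i$ to $t_{i,j}$ makes a literal of $C_j$ true, for $i\in[h]$ and $j\in[m]$;
\item $s_{0,j}=0$ and $s_{h,j}=1$, for $j\in[m]$.
\end{enumerate}
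Under these conditions the bits $t_{i,j}$ describe one truth assignment, and $s_{i,j}$ records whether one of $v_1,\ldots,v_i$ satisfies $C_j$.
So the conditions can be met exactly when the formula is satisfiable.

We enforce (G3) by the lists of the cells.
Conditions (G1) and (G2) forbid certain pairs of colors $(a,b)$ on pairs of cells $(u,u')$ of the form $(u_{i,j},u_{i,j+1})$ or $(u_{i-1,j},u_{i,j})$.
For each forbidden pair, pick distinct colors $c,d\notin\{a,b\}$ and add a path $up_1p_2p_3u'$ whose new vertices have lists
\[
L(p_1)=\{a,c\},\qquad L(p_2)=\{c,d\},\qquad L(p_3)=\{d,b\}.
\]
If $u$ has color $a$, then $p_1,p_2,p_3$ are forced to take $c,d,b$, so $u'$ cannot have color $b$.
If $u$ does not have color $a$, we can give $p_1,p_2$ the colors $a,c$ and then color $p_3$ differently from $u'$. The case that $u'$ does not have color $b$ is symmetric.
Thus the path forbids precisely the pair $(a,b)$, and the instance, which has $\Oh(hm)$ vertices, is equivalent to the formula.

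It remains to order the vertices.
Put $u_{i,j}$ in layer $4(i+j)$, and put the inner vertices of each path, in turn, in the three layers between its ends. Every edge now joins consecutive layers.
We list the layers in increasing order and sort the cells of each layer by row.
We sort the paths between two consecutive layers of cells by the row of $u$, then by the row of $u'$, breaking ties arbitrarily, and use this order in all three inner layers.
The row of $u'$ exceeds that of $u$ by $0$ or $1$, so both rows are non-decreasing along this sequence of paths.
Consequently, if $xy$ and $x'y'$ are edges from one layer to the next and $x\prec x'$, then $y\preceq y'$.

Suppose that $w_1\prec w_2\prec w_3\prec w_4$ and that $w_1w_4,w_2w_3$ are edges.
As both edges join consecutive layers, $w_1$ and $w_2$ lie in the same layer. Then $w_4\preceq w_3$, a contradiction.
\end{proof}

\section{Conclusion}

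The bound in Lemma~\ref{lem:tw} is exponential in $k$, while the bound in~\cite{BDPRZ} is $\Oh(\ell k^4)$.
For fixed $k$ and $\ell$ this only changes a constant factor in the running time, and the exponential dependence is easy to remove.
It suffices to sum over the sets $S$ of size at most $4$ in the definition of $\Phi$. Indeed, if $U_T$ contains a fork, then this fork and $v$ lie in $U_S$ for some $S\subseteq T$ with $|S|\leq 4$, and (b) applies to $U_S$.
This gives width $\Oh(\ell k^6)$ for $\ell\geq1$. We do not know the optimal bound.

Our reduction for $R$-free graphs has quadratic size, like the one in~\cite{PR}, so it does not answer their question about a linear one.
Finally, it would be interesting to know whether the quasipolynomial-time algorithm of~\cite{BDPRZ} for \lcol{$3$} with two crossing edges forbidden can be made polynomial.

\begin{thebibliography}{99}

\bibitem{BDPRZ}
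P.~R. Bieli\'nski, M.~D\k{e}bski, M.~Piecyk, P.~Rz\k{a}\.zewski, and J.~\.Zuchowski.
List coloring in hereditary classes of ordered graphs, revisited.
arXiv:2611.41689, 2026.

\bibitem{Bod}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.}, 25:1305--1317, 1996.

\bibitem{CHS}
M.~Chudnovsky, S.~Hajebi, and S.~Spirkl.
List-$k$-coloring $H$-free graphs for all $k>4$.
\emph{Combinatorica}, 44, 2024.

\bibitem{CGKP}
J.-F. Couturier, P.~A. Golovach, D.~Kratsch, and D.~Paulusma.
List coloring in the absence of a linear forest.
\emph{Algorithmica}, 71:21--35, 2015.

\bibitem{DW}
M.~Demange and D.~de~Werra.
On some coloring problems in grids.
\emph{Theoret. Comput. Sci.}, 472:9--27, 2013.

\bibitem{HLS}
S.~Hajebi, Y.~Li, and S.~Spirkl.
List-3-coloring ordered graphs with a forbidden induced subgraph.
\emph{SIAM J. Discrete Math.}, 38(1), 2024. arXiv:2206.06543.

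\bibitem{HR}
L.~S. Heath and A.~L. Rosenberg.
Laying out graphs using queues.
\emph{SIAM J. Comput.}, 21:927--958, 1992.

\bibitem{JS}
K.~Jansen and P.~Scheffler.
Generalized coloring for tree-like graphs.
\emph{Discrete Appl. Math.}, 75:135--155, 1997.

\bibitem{PR}
M.~Piecyk and P.~Rz\k{a}\.zewski.
List coloring ordered graphs with forbidden induced subgraphs.
In \emph{STACS 2026}, LIPIcs 364, Article 74. Theorem numbers refer to arXiv:2509.22160.

\bibitem{PPR}
M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
Quasi-polynomial-time algorithm for independent set in $P_t$-free graphs via shrinking the space of induced paths.
In \emph{SOSA 2021}.

\end{thebibliography}

\end{document}
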